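\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\sig}{\sigma}
\newcommand{\del}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\hxi}{\hat\xi}
\DeclareMathOperator{\dist}{dist}
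\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Edgeworth expansions without boundedness]{Edgeworth expansions for independent integer valued random variables without boundedness.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolgopyat and Hafouta expanded the local probabilities of a sum of independent uniformly bounded integer-valued random variables in products of polynomials and trigonometric polynomials. We remove the boundedness assumption. Our expansion holds whenever the truncated Lyapunov fractions are small, and no arithmetic or tightness condition is imposed. The coefficients are explicit, and the remainder obeys a non-uniform bound whose constant depends only on the order of the expansion. The frequencies are critical points of a function built from the summands, and they need not be fractions with small denominators. As applications we characterize the classical Edgeworth expansion for a large class of unbounded summands, and we find the exact threshold in the quantitative Prokhorov condition. The threshold is new also in the bounded case.
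\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}
Let $S_N=X_1+\dots+X_N$ be a sum of independent square integrable integer-valued random variables. Their laws may depend on $N$, so triangular arrays are included. Write
\[
V_N=\sig_N^2=\Var(S_N),\quad W_N=\frac{S_N-\bbE S_N}{\sig_N},\quad
k_N=\frac{k-\bbE S_N}{\sig_N},\quad \fg(x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}},
\]
and suppose throughout this section that $\sig_N\to\infty$. The local limit theorem (LLT) is the assertion that $\sig_N\bbP(S_N=k)-\fg(k_N)\to0$ uniformly in $k\in\bbZ$. More generally, $S_N$ has an \emph{Edgeworth expansion of order $r$} if, uniformly in $k$,
\begin{equation}\label{Edge}
\bbP(S_N=k)=\sum_{b=1}^r\frac{P_{b,N}(k_N)}{\sig_N^b}\,\fg(k_N)+o(\sig_N^{-r})
\end{equation}
for some polynomials $P_{b,N}$ whose degrees and coefficients stay bounded as $N\to\infty$.

These properties may fail when the summands are close to being constant modulo some $h\ge2$. This is measured by
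\[
M_N(h)=\sum_{n=1}^N\Big(1-\max_a\bbP(X_n\equiv a\bmod h)\Big).
\]
For a uniformly bounded sequence, Prokhorov \cite{Pr} showed that the LLT holds, and survives any change of finitely many summands, exactly when $M_N(h)\to\infty$ for all $h\geq 2$. Dolgopyat and Hafouta described the higher order terms.

\begin{theorem}[{\cite[Theorems 1.4 and 2.1]{DH}}]\label{ThDH}
Let $|X_n|\le K$ for all $n$.

(i) There are an integer $J=J(K)$ and polynomials $P_{a,b,N}$, with coefficients bounded in $N$ and degrees determined by $b$, such that $P_{0,1,N}\equiv1$ and for each $r$, uniformly in $k$,
\begin{equation}\label{GenEdge}
\bbP(S_N=k)=\sum_{a=0}^{J-1}\sum_{b=1}^r\frac{P_{a,b,N}(k_N)}{\sig_N^b}\,\fg(k_N)e^{2\pi iak/J}+o(\sig_N^{-r}).
\end{equation}

(ii) For some $R=R(r,K)$, the expansion \eqref{Edge} holds provided that for all large $N$
\begin{equation}\label{LogProkh}
\min_{2\le h\le 2K}M_N(h)\ge R\ln V_N .
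\end{equation}
\end{theorem}

For iid lattice variables the expansions go back to Esseen \cite{Es}; see \cite[Chapter VII]{Pe} and \cite[\S22]{BR}. Unbounded summands with different laws were treated in \cite{Pe62,MS}, and related expansions in total variation and for distribution functions appear in \cite{BC,BU}. Those results rely on quantitative aperiodicity, and they contain no terms coming from nonzero frequencies. The LLT for unbounded summands is studied in \cite{Ro,Mu,Do} and surveyed in \cite{SW}. Gamkrelidze \cite{Ga} showed that in general it does not follow from the central limit theorem together with equidistribution modulo all integers. Theorem \ref{ThDH} was extended to uniformly bounded functionals of elliptic Markov chains in \cite{DH2}; see \cite{HPW} for recent non-lattice results. To our knowledge, the general trigonometric expansions available so far require uniformly bounded summands, and their constants depend on the bound.

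Here we remove this restriction for independent summands. All our estimates are expressed through the truncated Lyapunov fractions
\begin{equation}\label{Lyap}
\La_{r,N}=\sum_{n=1}^N\bbE\big[|\xi_n|^{r+1}\min(1,|\xi_n|)\big],\qquad \xi_n=\frac{X_n-\bbE X_n}{\sig_N}.
\end{equation}
Only $r+1$ moments are needed for $\La_{r,N}$ to be finite, and $\La_{1,N}\to0$ is Lindeberg's condition. Our main result, Theorem \ref{ThMain}, gives an explicit trigonometric expansion with remainder at most
\[
C_r\,\La_{1,N}\,\La_{r,N}\,(1+|k_N|)^{-r-1},
\]
where $C_r$ depends on $r$ alone. We first list some results which come out of this approach. The first says that in Theorem \ref{ThDH}(i) boundedness can be replaced by one averaged moment condition.

\begin{theorem}\label{ThMom}
Let $r\ge1$ and suppose that $\sum_{n\le N}\bbE|X_n-\bbE X_n|^{r+2}\le LV_N$. Then \eqref{GenEdge} holds with $J=J(L,r)$ and with remainder $O\big(\sig_N^{-r-1}(1+|k_N|)^{-r-1}\big)$. The polynomials have bounded coefficients, $\deg P_{a,b,N}<3b$ and $P_{0,1,N}\equiv1$.
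\end{theorem}

For the classical expansion we need less. Let $X_n'$ be an independent copy of $X_n$ and consider the conditions
\begin{gather}
V_N\le B\sum_{n=1}^N\bbP(X_n\ne X_n'),\label{B}\\
\La_{r,N}=o(\sig_N^{1-r}),\label{L}
\end{gather}
where $B$ does not depend on $N$. Both follow from the hypothesis of Theorem \ref{ThMom} (see Section \ref{ScPer}), so they hold for uniformly bounded summands. By dominated convergence they also hold for non-degenerate iid summands with $r+1$ moments. Put
\[
\theta_2=2,\qquad \theta_h=-2\ln\cos(\pi/h)\quad(h\ge3).
\]

\begin{theorem}\label{ThProkh}
Assume \eqref{B} and \eqref{L}. The Edgeworth expansion of order $r$ holds if
\begin{equation}\label{Sharp}
\theta_hM_N(h)-(r-1)\ln\sig_N\to+\infty\quad\text{for every }h\ge2 .
\end{equation}
If $|X_n|\le K$, it suffices to check $h\le2K$.
\end{theorem}

For $r=1$ this is Prokhorov's condition. For $r\ge2$ no $\theta_h$ can be increased, and divergence in \eqref{Sharp} cannot be replaced by a fixed lower bound (Example \ref{ExProkh}). In particular we obtain the best constant in Theorem \ref{ThDH}(ii).

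\begin{corollary}\label{CorR}
Let $K,r\in\bbN$. Condition \eqref{LogProkh} implies \eqref{Edge} for all sequences with $|X_n|\le K$ if and only if
\[
R>R^*(r,K):=\frac{r-1}{2\theta_{2K}}.
\]
\end{corollary}

Thus $R^*$ grows like $2(r-1)K^2/\pi^2$ as $K\to\infty$, whereas the constant supplied by \cite[Remark 3.6]{DH} is of order $rK^5$. Next we give necessary and sufficient conditions.

\begin{theorem}\label{ThChar}
Under \eqref{B} and \eqref{L} the following are equivalent.

(a) $S_N$ has an Edgeworth expansion of order $r$.

(b) $\bbE[W_N^\ell e^{itS_N}]=o(\sig_N^{1-r})$ for each $t\in(0,2\pi)$ and $0\le\ell\le r+1$.

(c) For each $h\ge2$, each residue $a$ and $0\le \ell\le r+1$,
\[
\bbE\big[W_N^\ell\,\bbI(S_N\equiv a\bmod h)\big]=h^{-1}\bbE[W_N^\ell]+o(\sig_N^{1-r}).
\]
\end{theorem}

In the bounded case it is enough to take $\ell\le r-1$, by \cite[Theorem 1.5]{DH}. This is false for unbounded summands: Example \ref{ExDer} shows that for $r\ge2$ the value $\ell=r+1$ cannot be omitted.

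\section{Main result.}
From now on we usually drop the index $N$ from $S,V,\sig,W$ and $\La_r$. The two theorems of this section concern a single sum with $0<V<\infty$. Let $\bbT=\bbR/2\pi\bbZ$ and
\[
\phi_n(t)=\bbE e^{itX_n},\qquad d_n(t)=1-|\phi_n(t)|^2,\qquad D(t)=\sum_{n=1}^Nd_n(t).
\]
We call $t$ \emph{resonant} if
\[
D'(t)=0\quad\text{and}\quad D(t)\le(128\La_1)^{-2},
\]
and we denote by $\cR\subset\bbT$ the set of resonant points. It contains $0$. Let $H_j$ be the Hermite polynomials, defined by $e^{zx-z^2/2}=\sum_jH_j(x)z^j/j!$, and set
\[
\hxi_n=\xi_n\bbI(|\xi_n|\le1),\qquad \hat W=\sum_{n=1}^N\hxi_n,\qquad
\fc_j(t)=\frac1{j!}\,\bbE\big[e^{itS}H_j(\hat W)\big].
\]
For a finite set $\cF\subset\bbT$ define
\[
\cE_{r,\cF}(k)=\frac{\fg(k_N)}{\sig}\sum_{t\in\cF}e^{-itk}\sum_{j=0}^{3r-1}\fc_j(t)H_j(k_N).
\]

\begin{theorem}\label{ThMain}
For each $r\in\bbN$ there is a constant $C_r$ with the following property. Let $X_1,\dots,X_N$ be any independent integer-valued random variables with $\La_1\le1/64$ and $\La_r\le1$. Then $\#\cR\le128\pi\sig\La_1$, and for all $k\in\bbZ$
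\begin{equation}\label{Main}
\big|\bbP(S=k)-\cE_{r,\cR}(k)\big|\le\frac{C_r\,\La_1\La_r}{(1+|k_N|)^{r+1}}.
\end{equation}
Moreover, for $t\in\cR$ and $0\le j\le 3r$,
\begin{equation}\label{Coef}
|\fc_j(t)|\le C_r\La_r^{j/(3r)}e^{-D(t)/4}.
\end{equation}
The factor $\La_1$ in \eqref{Main} may be replaced by $Q=\int_\bbT e^{-D(t)/8}\,dt$.
\end{theorem}

Under \eqref{B} the frequencies can be taken from one cyclic group. The expansion then becomes a Gram--Charlier series on each residue class.

\begin{theorem}\label{ThPer}
Assume in addition \eqref{B}, and let $m\ge1$ maximize $\sum_n\bbP(|X_n-X_n'|=m)$. Then $m\le3B^{3/4}$ and for all $k\in\bbZ$
\[
\bigg|\bbP(S=k)-\frac{m\,\fg(k_N)}{\sig}\sum_{j=0}^{3r-1}\frac{H_j(k_N)}{j!}\,
\bbE\big[H_j(\hat W)\bbI(S\equiv k\bmod m)\big]\bigg|\le\frac{C_{r,B}\,\La_r}{\sig(1+|k_N|)^{r+1}}.
\]
The approximating expression equals $\cE_{r,\cF_m}(k)$, where $\cF_m=\{2\pi l/m:0\le l<m\}$, and \eqref{Coef} holds on $\cF_m$ with a constant $C_{r,B}$.
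\end{theorem}

\begin{remark}
Suppose that $|X_n|\le K$ and $\sig\ge128K$. Then $\hat W=W$ and $\La_r\le(2K/\sig)^r$. So Theorem \ref{ThMain} uses $O(K)$ frequencies and has remainder $O\big((K/\sig)^{r+1}\big)$, with constants that do not depend on $K$. In particular, for arrays with $K\le\sig^{1-\varepsilon}$ it determines $\bbP(S=k)$ up to any power of $\sig^{-1}$. Both the size of the remainder and the number of frequencies are attained up to constants (Example \ref{ExDil}).
\end{remark}

\begin{remark}
We keep from \cite{DH} the plan of adding up the contributions of resonant points to the inversion integral. There the resonant points are $2\pi l/m$ with $m\le2K$. When $K$ is not fixed, the characteristic function can peak between these points (Example \ref{ExIrr}), and the summands need not be nearly constant modulo any integer. Two steps deal with this. First, $D$ is strictly convex wherever it is not large, which locates the peaks (Lemma \ref{LmGeom}). Second, the equation $D'(t)=0$ lets us cancel the large first order terms of the individual factors against each other (Proposition \ref{PrKey}).

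The function $D$ and the inequality \eqref{Tri} below are standard tools for upper bounds; compare \cite{Ha,Mu} and the structure constants of \cite{DS}. For summands in $[0,K]$, the fact that the Fourier transform is small outside a small set, with explicit dependence on $K$, was proved and exploited in \cite{DKS}.
\end{remark}

\section{Estimates of the characteristic function.}
In Sections 3 and 4 we assume that $\La_1\le1/64$ and $\La_r\le1$, and we write
\[
\La=\La_r,\qquad \del=\La^{1/(3r)},\qquad \del_j=\del^{\min(j,3r)},\qquad \rho=(128\La_1)^{-1}.
\]
Note that $\del_j\del_{j'}\le\del_{j+j'}$. Unless stated otherwise, $C$ and $O(\cdot)$ depend only on $r$ and on the order of the derivative or moment being estimated.

\subsection{Moments and products.}
Let $v_n=\bbE\xi_n^2$ and $\beta_n=\bbE[|\xi_n|^{r+1}\bbI(|\xi_n|>1)]$. Then $\sum v_n=1$ and $\sum\beta_n\le\La$. Jensen's inequality for the probability measure $A\mapsto\sum_n\bbE[\xi_n^2\bbI(\xi_n\in A)]$ gives
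\begin{equation}\label{Jensen}
\sum_n\bbE\big[\xi_n^2\min(1,|\xi_n|)^q\big]\le\La^{\min(1,q/r)},\qquad q>0.
\end{equation}
Taking $q=1$ we get $\La_1\le\del^3\le\del$, so that
\begin{equation}\label{RhoDel}
1/\del\le128\rho .
\end{equation}
Taking $q=j-2$, and using $3(j-2)\ge j$ and $v_n\le\bbE\hxi_n^2+\beta_n$, we get for $j\ge3$
\begin{equation}\label{Mom}
\sum_n\bbE|\hxi_n|^j\le\del_j,\qquad \sum_nv_n^{j/2}\le C\del_j,\qquad \max_nv_n\le2\del^2 .
\end{equation}

The next lemma allows us to work with products whose factors may vanish.

\begin{lemma}\label{LmProd}
Let $g_1,\dots,g_N$ be $j$ times differentiable near $u$, with $|g_n(u)|\le e^{-y_n}$ for some real $y_n\le2$. Put $A_\nu=\sum_n|g_n^{(\nu)}(u)|$. Then
\[
\Big|\Big(\prod_ng_n\Big)^{(j)}(u)\Big|\le C_j\,e^{-\sum_ny_n}\max_{j_1+\dots+j_p=j}A_{j_1}\cdots A_{j_p},
\]
where $j_1,\dots,j_p\ge1$, and the maximum equals $1$ if $j=0$.
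\end{lemma}
\begin{proof}
The derivative is a sum over partitions of $\{1,\dots,j\}$ into blocks, of sizes $j_1,\dots,j_p$ say, and over distinct indices $n_1,\dots,n_p$. The corresponding term is $g_{n_1}^{(j_1)}\cdots g_{n_p}^{(j_p)}$ times the product of the remaining $g_n$. The latter product has modulus at most $e^{2j-\sum y_n}$. Now sum over $n_1,\dots,n_p$.
\end{proof}

\subsection{Truncation.}
For real $t$ and $u$ let
\[
f_n(u)=\bbE e^{itX_n+iu\xi_n},\quad \hat f_n(u)=\bbE e^{itX_n+iu\hxi_n},\quad F_t=\prod_nf_n,\quad \hat F_t=\prod_n\hat f_n .
\]
Thus $F_t(u)=\bbE e^{itS+iuW}$. The phase $e^{itX_n}$ is not truncated, so $\hat f_n(0)=\phi_n(t)$. The two integrands agree when $|\xi_n|\le1$, and therefore
\begin{equation}\label{Trunc1}
|f_n^{(j)}(u)-\hat f_n^{(j)}(u)|\le2\beta_n,\qquad 0\le j\le r+1 .
\end{equation}

\begin{lemma}\label{LmTrunc}
For $0\le\ell\le r+1$ and $\tau=t+u/\sig$,
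\[
|F_t^{(\ell)}(u)|\le Ce^{-D(\tau)/4},\qquad |F_t^{(\ell)}(u)-\hat F_t^{(\ell)}(u)|\le C\La e^{-D(\tau)/4}.
\]
\end{lemma}
\begin{proof}
We have $|f_n(u)|=|\phi_n(\tau)|\le1-d_n(\tau)/2$. Hence both $|f_n(u)|$ and $|\hat f_n(u)|$ are at most $\exp(-d_n(\tau)/2+2\beta_n)$. Since $\bbE\xi_n=0$,
\[
|f_n'(u)|=\big|\bbE[\xi_n(e^{i\tau X_n}-\phi_n(\tau))]\big|\le\sqrt{v_nd_n(\tau)},
\]
so $\sum_n|f_n'(u)|\le\sqrt{D(\tau)}$. For $2\le j\le r+1$ we have $\sum_n|f_n^{(j)}(u)|\le\sum_n\bbE|\xi_n|^j\le1+\La$.

Consider a product over all indices, or over all but one, in which each factor is $f_n$ or $\hat f_n$. By \eqref{Trunc1} and Lemma \ref{LmProd}, its derivatives of order at most $r+1$ are bounded by
\[
C(1+D(\tau))^{r+1}e^{-D(\tau)/2}\le Ce^{-D(\tau)/4}.
\]
This proves the first claim. The second follows from \eqref{Trunc1} and the identity
\[
F_t-\hat F_t=\sum_n(f_n-\hat f_n)\prod_{p<n}f_p\prod_{p>n}\hat f_p.\qedhere
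\]
\end{proof}

\subsection{Location of the resonant points.}
Let $\tilde X_n=X_n-X_n'$, so that $D(t)=\sum_n\bbE(1-\cos t\tilde X_n)$. This formula shows that $D$ is $C^2$ and that
\begin{equation}\label{Tri}
D''\le2V,\qquad D(t)\le Vt^2,\qquad D(s\pm t)\le2D(s)+2D(t).
\end{equation}

\begin{lemma}\label{LmGeom}
(i) If $D(t)\le2\rho^2$ then $D''(t)\ge V$.

(ii) The intervals $[t-\rho/\sig,t+\rho/\sig]$ centered at the resonant points $t\in\bbR$ are disjoint. Consequently $\rho\le\pi\sig$ and $\#\cR\le\pi\sig/\rho$.

(iii) $D(\tau)\ge\min\big(\rho^2,\frac12V\dist(\tau,\cR)^2\big)$ for all $\tau$.

(iv) $Q\le C\La_1$.
\end{lemma}
\begin{proof}
(i) Let $\tilde\xi_n=\tilde X_n/\sig$ and $\eta=64\La_1\le1$. The function $\psi(x)=x^2\min(1,|x|)$ satisfies $\psi(x-y)\le8\psi(x)+8\psi(y)$. Hence
\[
\sum_n\bbE[\tilde\xi_n^2\bbI(|\tilde\xi_n|>\eta)]\le\eta^{-1}\sum_n\bbE\psi(\tilde\xi_n)\le16\La_1/\eta=1/4 .
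\]
Separating the events $|\tilde\xi_n|\le\eta$ and $|\tilde\xi_n|>\eta$ we obtain
\[
2-\frac{D''(t)}V=\sum_n\bbE\big[\tilde\xi_n^2(1-\cos t\tilde X_n)\big]\le\eta^2D(t)+\frac12 .
\]
Since $2\rho^2\eta^2=1/2$, the claim follows.

(ii) If $t$ is resonant and $|\tau-t|\le\rho/\sig$, then $D(\tau)\le D(t)+V(\tau-t)^2\le2\rho^2$. So $D''\ge V$ on each of the intervals. If two of them met, $D'$ would be strictly increasing on their union and would have two zeros there.

(iii) Suppose that $D(\tau)\le\rho^2$, and let $I$ be the component of $\{D<2\rho^2\}\subset\bbR$ containing $\tau$. As $D$ is bounded and $D''\ge V$ on $I$, the interval $I$ is bounded. At its endpoints $D=2\rho^2$, so $D$ attains its minimum over $\bar I$ at an interior point $t$. This point is resonant, and $D(\tau)\ge\frac12V(\tau-t)^2$.

(iv) Cover $\bbT$ by at most $3\pi\sig/\rho$ closed arcs of length $\rho/\sig$. Let $\tau_0$ minimize $D$ on one of them. By the proof of (ii), $D''\ge V$ on $[-\rho/\sig,\rho/\sig]$. So for $\tau$ in the arc, \eqref{Tri} gives
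\[
\tfrac12V(\tau-\tau_0)^2\le D(\tau-\tau_0)\le4D(\tau).
\]
Each arc therefore contributes at most $C/\sig$ to $Q$, and $Q\le C/\rho$.
\end{proof}

\section{Generalized Edgeworth expansions: proof of Theorem \ref{ThMain}.}
\subsection{The contribution of one resonant point.}
Consider the entire function
\begin{equation}\label{G}
G_t(u)=e^{u^2/2}\hat F_t(u)=\sum_{j\ge0}\fc_j(t)(iu)^j .
\end{equation}
The central step of the proof is to show that it varies only on the long scale $1/\del$.

\begin{proposition}\label{PrKey}
Suppose that either (a) $D'(t)=0$, or (b) $t\in\cF_m$ for some $m\in\bbN$. Then for every $j\ge0$
\begin{equation}\label{Key}
|G_t^{(j)}(u)|\le C\del_j\,e^{-D(t)/4}\qquad\text{for real } u \text{ with } |u|\le c_0/\del .
\end{equation}
In case (a) the constant $c_0>0$ is absolute. In case (b), $c_0$ and $C$ may also depend on $m$.
\end{proposition}

\begin{proof}
We omit the argument $t$ from $\phi_n$, $d_n$ and $D$. Put
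\[
\chi_n=e^{itX_n}-\phi_n,\qquad \alpha_n=f_n'(0)=i\,\bbE[\chi_n\xi_n].
\]
Then $|\chi_n|\le2$, $\bbE|\chi_n|^2=d_n$ and $|\alpha_n|\le\sqrt{d_nv_n}$. Define real numbers
\[
b_n=-\re(\alpha_n\bar\phi_n)\ \text{ in case (a)},\qquad b_n=0\ \text{ in case (b)}.
\]
Since $d_n'(t)=-2\sig\re(\alpha_n\bar\phi_n)$, in both cases $\sum b_n=0$ and $|b_n|\le\sqrt{d_nv_n}$. Therefore
\[
G_t=\prod_ng_n,\qquad\text{where}\quad g_n(u)=e^{b_nu+v_nu^2/2}\hat f_n(u).
\]
Let $A_j(u)=\sum_n|g_n^{(j)}(u)|$. We claim that
\begin{equation}\label{Aj}
A_j(u)\le C(1+D)\del_j\qquad\text{for } j\ge1,\ |u|\le1/\del .
\end{equation}
We shall use two consequences of H\"older's inequality, \eqref{Mom} and $\sum\bbE|\chi_n|^3\le2D$:
\begin{equation}\label{Holder}
\sum_n\bbE\big[|\chi_n|^2|\xi_n|\big]\le(2D)^{2/3}\del+4\La,\qquad
\sum_n\bbE\big[|\chi_n|\xi_n^2\big]\le(2D)^{1/3}\del^2+2\La .
\end{equation}
The terms with $\La$ account for the events $|\xi_n|>1$. Recall that $\La\le\del^3$.

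\smallskip
\emph{Step 1: derivatives of order $j\ge3$.} For $|u|\le1/\del$ we have $\sqrt{v_n}|u|\le\sqrt2$. As $|b_n|\le\sqrt{v_n}$, the derivative of order $\nu$ of $e^{b_nu+v_nu^2/2}$ is $O(v_n^{\nu/2})$. Also $|\hat f_n^{(\nu)}(u)|\le(\bbE|\hxi_n|^j)^{\nu/j}$ for $\nu\le j$. Hence $|g_n^{(j)}(u)|\le C(v_n^{j/2}+\bbE|\hxi_n|^j)$, and \eqref{Mom} gives $A_j(u)\le C\del_j$.

\smallskip
\emph{Step 2: the second derivative.} We have $f_n''(0)=-v_n\phi_n-\bbE[\chi_n\xi_n^2]$. By \eqref{Trunc1},
\[
g_n''(0)=b_n^2\phi_n+2b_n\alpha_n-\bbE[\chi_n\xi_n^2]+O(\beta_n).
\]
The first two terms together are at most $3d_nv_n\le6\del^2d_n$ in modulus. By \eqref{Holder}, $A_2(0)\le C(1+D)\del^2$. Integrating the bound for $A_3$ between $0$ and $u$ we obtain \eqref{Aj} for $j=2$.

\smallskip
\emph{Step 3: the first derivative.} Here $g_n'(0)=\alpha_n+b_n\phi_n+O(\beta_n)$. In case (a),
\[
\alpha_n+b_n\phi_n=d_n\alpha_n+i\phi_n\im(\alpha_n\bar\phi_n).
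\]
The identity $|\phi_n+\chi_n|^2=1$ reads $2\re(\chi_n\bar\phi_n)=d_n-|\chi_n|^2$. Since $\bbE\xi_n=0$, it follows that
\[
\im(\alpha_n\bar\phi_n)=\bbE\big[\xi_n\re(\chi_n\bar\phi_n)\big]=-\tfrac12\bbE\big[\xi_n|\chi_n|^2\big].
\]
Using $|\alpha_n|\le\sqrt2\,\del$ and \eqref{Holder} we get $A_1(0)\le C(1+D)\del$.

In case (b) we may assume that $m\ge2$, because $\alpha_n=0$ when $t=0$. Let $\Gamma_n$ be the event $e^{itX_n}\ne e^{itX_n'}$. Then $d_n\ge(1-\cos\frac{2\pi}m)\bbP(\Gamma_n)$ and
\[
|\alpha_n|=\big|\bbE[\xi_n(e^{itX_n}-e^{itX_n'})]\big|\le2\bbE\big[|\xi_n|\bbI(\Gamma_n)\big]
\le2\big(\del\,\bbP(\Gamma_n)+\del^{-2}\bbE|\hxi_n|^3+\beta_n\big).
\]
So again $A_1(0)\le C(1+D)\del$. In both cases, integrating the bound for $A_2$ yields
\[
A_1(u)\le C_*(1+D)\del\qquad\text{for }|u|\le1/\del,
\]
where $C_*\ge1$ is absolute in case (a) and depends only on $m$ in case (b). This proves \eqref{Aj}.

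\smallskip
\emph{Step 4: the product.} Let $c_0=1/(8C_*)$ and $|u|\le c_0/\del$. Denote by $\varepsilon_n\ge0$ the integral of $|g_n'|$ over the segment joining $0$ and $u$. Then $\sum\varepsilon_n\le(1+D)/8$ and
\[
|g_n(u)|\le|\phi_n|+\varepsilon_n\le1-d_n/2+\varepsilon_n\le e^{-d_n/2+\varepsilon_n}.
\]
Lemma \ref{LmProd} and \eqref{Aj} give $|G_t^{(j)}(u)|\le C(1+D)^j\del_je^{-3D/8}$, which implies \eqref{Key}.
\end{proof}

\subsection{Completing the proof.}
We state the inversion step so that it serves both Theorem \ref{ThMain} and Theorem \ref{ThPer}.

\begin{lemma}\label{LmInv}
Let $\cF\subset\bbT$ be finite, $c,c'>0$, and $U=c/\del\le\pi\sig$. Suppose that

(i) the arcs $[t-U/\sig,t+U/\sig]$, $t\in\cF$, have disjoint interiors, and $D\ge c'U^2$ on the complement $\Omega$ of their union;

(ii) the inequality in \eqref{Key} holds for $t\in\cF$, $j\le3r$ and $|u|\le U$.

\noindent Then for all $k\in\bbZ$
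\[
|\bbP(S=k)-\cE_{r,\cF}(k)|\le C\La Q\,(1+|k_N|)^{-r-1},
\]
where $C$ depends only on $r,c,c'$ and the constants in (ii).
\end{lemma}
\begin{proof}
Fix $0\le\ell\le r+1$ and write $x=k_N$. Set
\[
T_t(u)=\sum_{j<3r}\fc_j(t)(iu)^j,\qquad E_t(u)=e^{-u^2/2}T_t(u).
\]
Since $\int e^{iux}H_j(x)\fg(x)\,dx=(iu)^je^{-u^2/2}$, Fourier inversion on $\bbR$ gives
\[
2\pi(ix)^\ell\cE_{r,\cF}(k)=\frac1\sig\sum_{t\in\cF}e^{-itk}\int_\bbR e^{-iux}E_t^{(\ell)}(u)\,du .
\]
On the event $S=k$ we have $W=x$. So inversion on $\bbT$ gives
\begin{align*}
2\pi(ix)^\ell\,\bbP(S=k)&=\int_\bbT\bbE\big[(iW)^\ell e^{i\tau(S-k)}\big]d\tau\\
&=\int_\Omega e^{-i\tau k}F_\tau^{(\ell)}(0)\,d\tau+\frac1\sig\sum_{t\in\cF}e^{-itk}\int_{-U}^Ue^{-iux}F_t^{(\ell)}(u)\,du .
\end{align*}

For each fixed $a>0$ we have $e^{-aU^2}\le C\del^{3r}=C\La$. By Lemma \ref{LmTrunc} and (i), the integral over $\Omega$ is at most $Ce^{-c'U^2/8}Q\le C\La Q$. By the same lemma and the disjointness of the arcs, replacing every $F_t$ by $\hat F_t$ in the last sum changes it by at most $C\La Q$.

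Now $T_t$ is a Taylor polynomial of $G_t$ and $r+1<3r$. Thus (ii) gives, for $\nu\le r+1$ and $|u|\le U$,
\[
|(G_t-T_t)^{(\nu)}(u)|\le C\La e^{-D(t)/4}|u|^{3r-\nu}.
\]
It also shows that the coefficients of $T_t$ are $O(e^{-D(t)/4})$. As $\hat F_t-E_t=e^{-u^2/2}(G_t-T_t)$, we conclude that
\[
\int_{-U}^U|\hat F_t^{(\ell)}-E_t^{(\ell)}|\,du+\int_{|u|>U}|E_t^{(\ell)}|\,du\le C\big(\La+e^{-U^2/4}\big)e^{-D(t)/4}\le C\La e^{-D(t)/4}.
\]
Finally, \eqref{Tri} gives $e^{-D(t)/4}\le e^{u^2/4}e^{-D(t+u/\sig)/8}$. Integrating over $|u|\le c$, and noting that $c\le U$, we get $\sig^{-1}\sum_{t\in\cF}e^{-D(t)/4}\le CQ$. Altogether
\[
|x|^\ell\,|\bbP(S=k)-\cE_{r,\cF}(k)|\le C\La Q .
\]
It remains to take $\ell=0$ and $\ell=r+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
Apply Lemma \ref{LmInv} with $\cF=\cR$, $c=\min(c_0,1/128)$ and $c'=1/2$. By \eqref{RhoDel} we have $U\le\rho$. So the bound $U\le\pi\sig$ and hypothesis (i) follow from Lemma \ref{LmGeom}(ii),(iii). Hypothesis (ii) is case (a) of Proposition \ref{PrKey}. This proves \eqref{Main} with $Q$ in place of $\La_1$, and Lemma \ref{LmGeom}(iv) gives \eqref{Main} itself. The bound on $\#\cR$ is in Lemma \ref{LmGeom}(ii), and \eqref{Coef} is \eqref{Key} at $u=0$.
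\end{proof}

\begin{remark}\label{RmZero}
The term $t=0$ agrees with the usual Edgeworth polynomial up to $O(\La)$. Indeed, let $\kappa_j$ and $\hat\kappa_j$ be the cumulants of $W$ and $\hat W$. For $j\le r+1$ the moments of $\xi_n$ and $\hxi_n$ are bounded by $2$ and differ by at most $\beta_n$, so $\hat\kappa_j=\kappa_j+O(\La)$. In particular $\fc_1(0)$ and $\fc_2(0)$ are $O(\La)$. For $j\ge3$, \eqref{Jensen} gives $|\hat\kappa_j|\le C\La^{\min(1,(j-2)/r)}$. Expand $G_0(u)=\exp\big(u^2/2+\sum_j\hat\kappa_j(iu)^j/j!\big)$ in powers of $u$. Up to $O(\La)$, only the monomials $\kappa_{j_1}\cdots\kappa_{j_p}$ with all $j_s\ge3$ and $\sum(j_s-2)\le r-1$ remain, and these are the classical terms.
\end{remark}

\section{Periodic expansions.}\label{ScPer}
\begin{proof}[Proof of Theorem \ref{ThPer}]
Let $w(s)=\sum_n\bbP(|\tilde X_n|=s)$ for $s\ge1$. Then $\sum_ss^2w(s)=2V$, while $\sum_sw(s)\ge V/B$ by \eqref{B}. The terms with $s>2\sqrt B$ contribute at most $V/(2B)$ to the last sum. Hence $w(m)\ge V/(4B^{3/2})$, and $m^2w(m)\le2V$ gives $m\le3B^{3/4}$. Moreover
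\begin{equation}\label{DLow}
D(\tau)\ge w(m)(1-\cos m\tau)\ge c'V\dist(\tau,\cF_m)^2
\end{equation}
with $c'=c'(B)>0$. In particular $Q\le C_B/\sig$.

Take $c=\min(c_0,\frac1{128m})$, with $c_0$ from case (b) of Proposition \ref{PrKey}. By \eqref{RhoDel} and Lemma \ref{LmGeom}(ii), $U=c/\del\le\rho/m\le\pi\sig/m$. So Lemma \ref{LmInv} applies to $\cF=\cF_m$ and gives the stated remainder. The formula for $\cE_{r,\cF_m}$ follows from $\sum_{t\in\cF_m}e^{it(S-k)}=m\,\bbI(S\equiv k\bmod m)$, and \eqref{Coef} follows from \eqref{Key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMom}]
We have $\La_r\le L\sig^{-r}$ and, by \eqref{Jensen}, $\La_1\le\La_r^{1/r}$. With $p=r+2$, H\"older's inequality gives
\[
2V=\sum_n\bbE\tilde X_n^2\le(2^pLV)^{2/p}\Big(\sum_n\bbP(\tilde X_n\ne0)\Big)^{r/p},
\]
so \eqref{B} holds with $B=8L^{2/r}$. Thus Theorem \ref{ThPer} applies for large $N$, and its remainder has the required size. Let $J$ be the least common multiple of the positive integers not exceeding $3B^{3/4}$. If $t=-2\pi a/J$ belongs to $\cF_m$, put
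\[
P_{a,b,N}=\sig^{b-1}\sum_{j=3b-3}^{3b-1}\fc_j(t)H_j,
\]
and otherwise put $P_{a,b,N}=0$. By \eqref{Coef}, $\fc_j(t)=O(\sig^{-j/3})$, so the coefficients are bounded. By Remark \ref{RmZero} the terms with $\fc_1(0)$ and $\fc_2(0)$ can be moved to the remainder. This leaves $P_{0,1,N}\equiv1$.
\end{proof}

\section{Classical Edgeworth expansions.}
\subsection{Sharp Prokhorov estimates.}
The following lemma gives the best constant in an estimate used in \cite{Ro} and \cite[Lemma 3.4]{DH}.

\begin{lemma}\label{LmTheta}
Let $t=2\pi l/h$ with $h\ge2$ and $\gcd(l,h)=1$. If $X$ is integer-valued and $q=1-\max_a\bbP(X\equiv a\bmod h)$, then $|\bbE e^{itX}|\le e^{-\theta_hq}$.
\end{lemma}
\begin{proof}
For $h=2$ the left side is $1-2q$. Let $h\ge3$, $s=\sin^2(\pi/h)\le3/4$ and $y=2q$. Then $e^{-\theta_h}=1-s$, and we must show that $|\bbE e^{itX}|^2\le(1-s)^y$. With $X'$ an independent copy of $X$,
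\[
|\bbE e^{itX}|^2=1-\bbE\big(1-\cos t(X-X')\big)\le1-2s\,\bbP(X\not\equiv X'\bmod h).
\]
The probability that $X\equiv X'$ is at most $1-q$, and it is also at most $(1-q)^2+q^2$. If $y\ge1$, the first bound and Bernoulli's inequality give $|\bbE e^{itX}|^2\le1-sy\le(1-s)^y$.

If $y\le1$, the second bound gives $|\bbE e^{itX}|^2\le1-sy(2-y)$. So it suffices to check that $f(y)=e^{-\theta_hy}-1+sy(2-y)$ is nonnegative on $[0,1]$. We have $f(0)=f(1)=0$. Also $f'(0)=2s+\ln(1-s)>0$, because $0<s\le3/4$ and $\ln4<3/2$. Since $f'$ is strictly concave, it changes sign at most once on $[0,1]$, from positive to negative. Hence $f\ge0$.
\end{proof}

Next we divide out the characteristic function near $0$, as is done for bounded summands in \cite[Lemma 4.2]{DH}. Put $\gamma_j=\La^{\min(1,j/(r+2))}$, so that $\gamma_j\gamma_{j'}\le\gamma_{j+j'}$.

\begin{lemma}\label{LmPsi}
Let $t$ and $h$ be as in Lemma \ref{LmTheta}, let $\La\le1$ and $M=M_N(h)$. The function $\Psi_t=\hat F_t/\hat F_0=G_t/G_0$, defined near $u=0$, satisfies
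\[
|\Psi_t^{(j)}(0)|\le C\gamma_j(1+M)^je^{-\theta_hM},\qquad j\ge0 .
\]
\end{lemma}
\begin{proof}
Let $a_n$ be a most likely residue of $X_n$ modulo $h$. Let $\Gamma_n$ be the event $X_n\not\equiv a_n$ and $q_n=\bbP(\Gamma_n)$, so that $\sum q_n=M$. Then $\Psi_t=\prod_n\psi_n$, where
\[
\psi_n(u)=e^{ita_n}+\frac{\bbE\big[(e^{itX_n}-e^{ita_n})e^{iu\hxi_n}\big]}{\bbE e^{iu\hxi_n}} .
\]
The derivative of order $\nu$ of $1/\bbE e^{iu\hxi_n}$ at $0$ is a linear combination of products of moments of total order $\nu$. Its modulus is therefore at most $C\bbE|\hxi_n|^\nu\le C\gamma_\nu$. The derivative of order $\nu$ of the numerator has modulus at most $2\bbE[|\hxi_n|^\nu\bbI(\Gamma_n)]$, and
\[
\sum_n\bbE\big[|\hxi_n|^\nu\bbI(\Gamma_n)\big]\le(1+M)\gamma_\nu .
\]
For $\nu\ge r+2$ this follows from $\sum\bbE|\hxi_n|^{r+2}\le\La$. For $\nu<r+2$ use in addition
$|\hxi_n|^\nu\bbI(\Gamma_n)\le\gamma_1^\nu\bbI(\Gamma_n)+\gamma_1^{\nu-r-2}|\hxi_n|^{r+2}$.

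Hence $\sum_n|\psi_n^{(j)}(0)|\le C(1+M)\gamma_j$ for $j\ge1$. By Lemma \ref{LmTheta}, $|\psi_n(0)|=|\phi_n(t)|\le e^{-\theta_hq_n}$, and $\theta_hq_n\le2$. Now apply Lemma \ref{LmProd}.
\end{proof}

\subsection{Proof of Theorem \ref{ThChar}.}
By \eqref{L} and \eqref{Jensen}, Theorem \ref{ThPer} applies for large $N$. The periods $m=m_N$ are bounded and the remainder is $o(\sig^{-r})$. Let $\cF^*=\cF_m\setminus\{0\}$; maxima over the empty set are $0$. We first show that (a) is equivalent to
\begin{equation}\label{Star}
\max_{t\in\cF^*}\max_{j<3r}|\fc_j(t)|=o(\sig^{1-r}).
\end{equation}
The numbers $\fc_j(0)$ are bounded, so \eqref{Star} implies (a). The converse is a uniqueness statement of the kind proved in \cite[Lemma 5.1]{DH}. Subtracting \eqref{Edge} from our expansion we find that
\[
\sum_{t\in\cF_m}e^{-itk}R_t(k_N)=o(\sig^{1-r})\quad\text{uniformly for }|k_N|\le1 .
\]
Here the $R_t$ are polynomials of bounded degree, and $R_t=\sum_{j<3r}\fc_j(t)H_j$ for $t\ne0$. Restrict $k$ to a residue class $a$ modulo $m$. Then the polynomial $\sum_te^{-ita}R_t$ is $o(\sig^{1-r})$ on a grid in $[-1,1]$ of mesh $m/\sig\to0$. Lagrange interpolation at a fixed number of well separated grid points shows that its coefficients are $o(\sig^{1-r})$. Inverting the discrete Fourier transform in $a$ gives \eqref{Star}.

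Next we show that \eqref{Star} is equivalent to
\begin{equation}\label{Star2}
\max_{t\in\cF^*}\max_{\ell\le r+1}|F_t^{(\ell)}(0)|=o(\sig^{1-r}).
\end{equation}
By Lemma \ref{LmTrunc} and \eqref{L} we may replace $F_t$ by $\hat F_t$ here. The functions $\hat F_t$, $G_t$ and $\Psi_t$ differ by factors which equal $1$ at $0$ and whose Taylor coefficients are bounded in $N$. So for each fixed $p$, the maxima of the moduli of their first $p$ Taylor coefficients are comparable. Thus \eqref{Star} implies \eqref{Star2}. Conversely, \eqref{Star2} gives $\Psi_t^{(j)}(0)=o(\sig^{1-r})$ for $j\le r+1$. For $r+2\le j<3r$, Lemma \ref{LmPsi} gives $\Psi_t^{(j)}(0)=O(\La)=o(\sig^{1-r})$. Hence \eqref{Star} holds.

Finally, $F_t^{(\ell)}(0)=i^\ell\bbE[W^\ell e^{itS}]$. By the discrete Fourier transform, (b) implies (c), and (c) implies \eqref{Star2} since $m_N$ is bounded. Assume \eqref{Star2} and fix $t\in(0,2\pi)$. For each $N$, either $t\in\cF^*$, or $\dist(t,\cF_m)$ exceeds a positive number independent of $N$. In the latter case $F_t^{(\ell)}(0)$ is exponentially small in $V$, by \eqref{DLow} and Lemma \ref{LmTrunc}. This proves (b).\qed

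\subsection{Proof of Theorem \ref{ThProkh} and Corollary \ref{CorR}.}
Each $t\in\cF^*$ has the form $2\pi l/h$, where $\gcd(l,h)=1$ and $h\ge2$ divides $m_N$. Only finitely many $h$ occur, and $h\le m_N\le2K$ if $|X_n|\le K$. To obtain \eqref{Star} it suffices, by Lemma \ref{LmPsi} and $G_t=G_0\Psi_t$, to show for each such $h$ that
\[
\gamma_j(1+M)^je^{-\theta_hM}=o(\sig^{1-r}),\qquad M=M_N(h),\quad 0\le j<3r.
\]
If $j=0$ or $r=1$, this is immediate from \eqref{Sharp}. Let $j\ge1$ and $r\ge2$. The function $(1+M)^je^{-\theta_hM}$ is eventually decreasing in $M$, so by \eqref{Sharp} it is $O(\sig^{1-r}\ln^j\sig)$. By \eqref{L}, $\gamma_j\le\sig^{-(r-1)/(r+2)}$ for large $N$. This proves Theorem \ref{ThProkh}.

The sequence $\theta_h$ is decreasing. So \eqref{LogProkh} with $R>R^*$ implies \eqref{Sharp} for all $h\le2K$. The failure at $R=R^*$, and hence at all smaller $R$, is Example \ref{ExProkh} with $h=2K$. This proves Corollary \ref{CorR}.\qed

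\section{Examples.}
We write $a\asymp b$ when $a/b$ stays between two positive constants.

\begin{example}[The threshold in Theorem \ref{ThProkh}]\label{ExProkh}
Let $h\ge3$ and $A>0$. Choose $E\subset\bbN$ so that for large $N$
\[
\nu_N:=\#(E\cap[1,N])=\big\lceil(r-1)\theta_h^{-1}\ln N+A\big\rceil .
\]
Let $X_n$ be uniform on $\{0,1\}$ for $n\in E$, and uniform on the two points $-\lfloor h/2\rfloor,\lceil h/2\rceil$ otherwise. Then $V_N\sim h^2N/4$. For $h'\ge2$ we have $M_N(h')=\nu_N/2$ if $h'$ divides $h$, and $M_N(h')=N/2$ otherwise. So by increasing $A$ we can make
\[
\liminf_{N\to\infty}\Big(\min_{h'\ge2}M_N(h')-\frac{r-1}{2\theta_h}\ln V_N\Big)
\]
as large as we like. For $r\ge2$, condition \eqref{Sharp} holds at every modulus other than $h$. However,
\[
|\bbE e^{2\pi iS_N/h}|=\cos^{\nu_N}(\pi/h)=e^{-\theta_h\nu_N/2}\asymp\sig_N^{1-r},
\]
so the expansion of order $r$ fails by Theorem \ref{ThChar}.

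For $h=2$ the same conclusions follow from a variant of \cite[Example 10.3]{DH}. Let $\bbP(X_n=0)=p_n$ and $\bbP(X_n=1)=\bbP(X_n=-1)=(1-p_n)/2$. Take $p_n=1/4$ on a long initial segment and $p_n=(r-1)/(4n)$ afterwards. Then $V_N\sim N$, $M_N(2)=\sum_{n\le N}p_n$ and $|\bbE(-1)^{S_N}|=\prod_{n\le N}(1-2p_n)\asymp\sig_N^{1-r}$.
\end{example}

\begin{example}[The range of $\ell$ in Theorem \ref{ThChar}]\label{ExDer}
We let the exceptional summands of \cite[Example 10.2]{DH} grow with $N$. Fix $r\ge2$ and take odd integers $A=A_N\asymp N^{1/(r+1)}$. Let $X_1,\dots,X_{r+1}$ be uniform on $\{0,A\}$ and let the other summands be uniform on $\{-1,1\}$. Then $V\sim N$ and \eqref{B} holds. Also $(A/\sig)^{r+1}\asymp\sig^{1-r}$, so
\[
\La_r=O\big((A/\sig)^{r+2}+\sig^{-r}\big)=o(\sig^{1-r}).
\]
With $\tau=t+u/\sig$ we have $|F_t(u)|=|\cos(A\tau/2)|^{r+1}|\cos\tau|^{N-r-1}$. For fixed $t\in(0,2\pi)\setminus\{\pi\}$, the quantities in Theorem \ref{ThChar}(b) are exponentially small by Lemma \ref{LmTrunc}. At $t=\pi$ they vanish for $\ell\le r$, while
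\[
|F_\pi^{(r+1)}(0)|=(r+1)!\,\Big(\frac{A}{2\sig}\Big)^{r+1}\asymp\sig^{1-r}.
\]
Thus (b) holds for all $\ell\le r$, and yet there is no Edgeworth expansion of order $r$.
\end{example}

\begin{example}[The bounds in Theorem \ref{ThMain} are attained]\label{ExDil}
Let $X_n=KY_n$, where the $Y_n$ are iid Bernoulli variables with parameter $1/3$ and $N$ is large. Uniformly in $K\in\bbN$ we have $\La_r\asymp N^{-r/2}$ and $K/\sig\asymp N^{-1/2}$. Since $D(t)=\frac49N(1-\cos Kt)$, Lemma \ref{LmGeom}(i) shows that $\cR=\cF_K$. So $\#\cR=K\asymp\sig\La_1$, and $\fc_j(t)=\fc_j(0)$ on $\cR$.

The cumulants of $W=\hat W$ satisfy $\kappa_j=O(N^{1-j/2})$ and $\kappa_3\asymp N^{-1/2}$. Therefore $\fc_{3r}(0)\sim(\kappa_3/6)^r/r!$, while $\fc_{3r+1}(0)$ and $\fc_{3r+2}(0)$ are $O(N^{-(r+1)/2})$. Theorem \ref{ThMain} with $r+1$ in place of $r$ gives, for $k\in K\bbZ$,
\[
\bbP(S=k)-\cE_{r,\cR}(k)=\frac K\sig\,\fc_{3r}(0)H_{3r}(k_N)\fg(k_N)+O(N^{-(r+2)/2}).
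\]
The supremum over $k$ of the absolute value is $\asymp N^{-(r+1)/2}\asymp\La_1\La_r$.
\end{example}

\begin{example}[A resonance between the fractions]\label{ExIrr}
This example is in the spirit of \cite{Ga}. Let $N=2K^2$ and $K\to\infty$. Let half of the summands be uniform on $\{-K,K\}$ and the other half uniform on $\{-K,K-1\}$. Then $\sig\asymp K^2$, $\La_1\asymp1/K$ and
\[
D(t)=K^2\big(\sin^2(Kt)+\sin^2((K-\tfrac12)t)\big).
\]
The points $t_1=\frac{2\pi}{2K}$ and $t_2=\frac{2\pi}{2K-1}$ are consecutive among the points $2\pi l/m$ with $m\le2K$. Both $D(t_1)$ and $D(t_2)$ tend to $\pi^2/4$, whereas $D(\frac{4\pi}{4K-1})\to\pi^2/8$. So for large $K$ the minimum of $D$ on $[t_1,t_2]$ is attained at an interior point $t_*$, which is resonant. Since $D''\le2V$ and $\pi^2/8>1$, its distance from $t_1$ and from $t_2$ exceeds $1/\sig$. As $d_n(t_*)=O(K^{-2})$, we have $|\fc_0(t_*)|=|\bbE e^{it_*S}|\ge e^{-D(t_*)}$, which is bounded away from $0$. Thus $t_*$ contributes to the leading term of the expansion.

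The LLT fails here. Otherwise $\sum_k|\bbP(S=k)-\fg(k_N)/\sig|$ would tend to $0$ by Scheff\'e's argument. Summation by parts would then give $\bbE e^{it_*S}\to0$, because $\sig t_*\to\infty$. On the other hand $M_N(h)\ge N/4$ for every $h\ge2$. So condition \eqref{B} cannot be dropped from Theorem \ref{ThProkh}, although Theorem \ref{ThMain} does not need it.
\end{example}

\end{document}
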